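\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Minimal Entropy Production of Biased Random Walks with a Finite Time Step: from $N$ Sites to the Continuous Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a walker that moves at fixed time intervals between $N$ sites on a ring, and ask for the least entropy production compatible with a given velocity and diffusion coefficient. The positions of the sites, the connections between them and the transition probabilities are all free. We show that the excess over the continuous limit is set by the two Farey fractions of order $N$ that enclose the root-mean-square step, measured in units of the circumference. A closed formula gives this excess up to constant factors for every irrational step. For badly approximable steps, and in probability for a random step, we also obtain the exact leading constant. It is attained by two rings that share a segment. The excess is typically of order $N^{-4}$, whereas the nearest-neighbor walk in continuous time converges as $N^{-2}$, and its prefactor can oscillate forever as a function of $\ln N$. We derive the corresponding results for the efficiency under load and for the least diffusion coefficient at fixed dissipation.
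\end{abstract}

\maketitle

\section{Introduction}

A small machine that advances with velocity $v$ and diffusion coefficient $D$ must dissipate. For Markov dynamics in continuous time, the entropy production rate obeys the thermodynamic uncertainty relation (TUR) \cite{BS,GHPE}
\begin{align}
\dot\sigma\ge k_B v^2/D .
\end{align}
Kirchberg and Nitzan \cite{KN} studied how a uniform nearest-neighbor walk on $N$ sites of a ring of circumference $L$ approaches this value. At fixed $v$ and $D$ they found
\begin{align}
\label{KNct}
\frac{\dot\sigma}{k_B}&=\frac{Nv}{L}\ln\frac{2DN+vL}{2DN-vL}\notag\\
&=\frac{v^2}{D}+\frac{v^4L^2}{12D^3N^2}+O(N^{-4}).
\end{align}
They also showed that dissipation is reduced if the walker moves only at intervals $\Delta t$. Their walk, however, exists only up to a maximal $N$ set by $\Delta t$. Its continuous limit therefore requires $\Delta t\to0$, and the reduction is lost.

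The two kinds of discreteness have mostly been studied separately.

(i) \textit{Finite number of states}: The number of states limits the precision of a Markov process \cite{AS,Koza,MCH}. In continuous time, Pietzonka, Barato and Seifert \cite{PBS} proved a bound for arbitrary networks in terms of the affinities and lengths of their cycles. The analogous limit on the precision of absorption times in discrete time, which does not involve dissipation, is due to Telek \cite{Telek}.

(ii) \textit{Finite time step}: Proesmans and Van den Broeck \cite{PV} derived a TUR for Markov chains, and Chiuchi\`u and Pigolotti \cite{CP} related fluctuations in discrete and continuous time. A further bound involves the probability of not moving \cite{LGU}. None of these bounds depends on $N$.

Our aim is to treat both restrictions at once. We fix $v$, $D$ and $\Delta t$ and minimize the entropy production over \emph{all} chains with at most $N$ sites. The limit $N\to\infty$ can then be taken at fixed $\Delta t$, and the minimum stays below $k_Bv^2/D$ in that limit. Its limiting value is a familiar expression \cite{TGGL}, which we do not claim as new. What is new, to our knowledge, is the cost of a finite $N$. We determine its order for every irrational step and its exact asymptotic form under a mild arithmetic condition, and we construct chains that attain it.

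Section~\ref{model} defines the process and writes the excess dissipation as a sum of nonnegative terms. Section~\ref{geom} solves the geometric problem that controls this sum. The main result and its consequences are given in Sec.~\ref{main}. In Sec.~\ref{fixedS} we fix the dissipation instead of $D$, and Sec.~\ref{conc} concludes. The longer derivations are in the appendices.

\section{Cyclic process}
\label{model}

We place at most $N$ sites at arbitrary positions on the ring. After each interval $\Delta t$ the walker makes one of finitely many moves. A move from $x$ to $x'$ has a displacement that equals, modulo $L$, the difference of the two positions. Several moves may connect the same sites, and $x'=x$ is allowed. The chain is irreducible, and every move has a reverse with opposite displacement and positive probability. The velocity $v>0$ and the diffusion coefficient $D>0$ are defined by the long-time mean $vt$ and variance $2Dt$ of the total displacement. We use the dimensionless quantities
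\begin{align}
\rho=\frac{v\Delta t}{L},\quad
\delta=\frac{\sqrt{2D\Delta t+v^2\Delta t^2}}{L},\quad
u_0=\frac{\rho}{\delta}<1 .
\end{align}

A move and its reverse form a link $e$. Let $\alpha_e\ge\beta_e$ be the steady-state probabilities that a given step is the one or the other. The link points from $x_e$ to $x'_e$, along the more frequent move. A waiting step counts as a link with $\alpha_e=\beta_e$. We write
\begin{align}
t_e=\alpha_e+\beta_e,\quad j_e=\alpha_e-\beta_e,\quad u_e=j_e/t_e .
\end{align}
The currents $j_e\ge0$ form a \emph{circulation}, that is, they obey Kirchhoff's law at each site. The entropy produced per step, $\Sigma=\dot\sigma\Delta t/k_B$, is \cite{Gaspard}
\begin{align}
\Sigma=\sum_e j_e\ln\frac{\alpha_e}{\beta_e}=\sum_e t_eF(u_e),
\end{align}
with $F(u)=2u\artanh u$. We denote by $\Sigma_N$ the infimum of $\Sigma$ over all such chains with the given $v$, $D$ and $\Delta t$.

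The walk of Ref.~\cite{KN} steps by $\pm L/N$ with probabilities $(N^2\delta^2\pm N\rho)/2$ and otherwise waits. It has
\begin{align}
\label{KNdt}
\Sigma=N\rho\ln\frac{N\delta^2+\rho}{N\delta^2-\rho},\qquad \frac{\rho}{\delta^2}<N\le\frac1\delta .
\end{align}

Shifting the sites changes the total displacement by a bounded amount, so it leaves $v$, $D$ and $\Sigma$ unchanged. By irreducibility, the Poisson equation of the chain can be solved. We can therefore shift the sites so that the mean displacement from \emph{every} site is $v\Delta t$. This is the martingale coordinate used in Ref.~\cite{AS}. Let $\theta_x$ (modulo 1) be the resulting positions and $d_e$ the displacements of the links, in units of $L$. Then, for each site $x$,
\begin{align}
\label{drift}
\sum_{e:\,x_e=x}\alpha_e(d_e-\rho)=\sum_{e:\,x'_e=x}\beta_e(d_e+\rho).
\end{align}
Successive displacements are now uncorrelated, so
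\begin{align}
\label{constraints}
\sum_e t_e=1,\quad \sum_e t_eu_ed_e=\rho,\quad \sum_e t_ed_e^2=\delta^2 .
\end{align}
Thus $\delta$ is the root-mean-square step. Conversely, positive $\alpha_e,\beta_e$ on a connected network that obey Kirchhoff's law and Eqs.~\eqref{drift} and \eqref{constraints} define a chain with the given $v$ and $D$.

Next we set $\lambda=u_0F'(u_0)/(2\delta^2)$ and introduce
\begin{align}
W(u,d)={}&F(u)-F(u_0)-\frac{F'(u_0)}{2u_0}(u^2-u_0^2)\notag\\
&+\lambda\,(d-\delta u/u_0)^2 .
\end{align}
Expanding the square and using the first two of Eqs.~\eqref{constraints} gives
\begin{align}
\label{E}
E&\equiv\sum_e t_eW(u_e,d_e)\notag\\
&=\Sigma-\Sigma_\infty+\lambda\Big(\sum_e t_ed_e^2-\delta^2\Big),
\end{align}
where
\begin{align}
\Sigma_\infty=2u_0\artanh u_0 .
\end{align}
The last term of Eq.~\eqref{E} vanishes at fixed $D$, so $E$ is the excess dissipation.

As a function of $u^2$, $F=2u^2+\frac23u^4+\dots$ has second derivative at least $4/3$. With $\xi=u-u_0$ and $\epsilon=d-\delta$, it follows that
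\begin{align}
\label{coercive}
W\ge\tfrac23u_0^2\xi^2+\lambda(\epsilon-\delta\xi/u_0)^2\ge c_0(\xi^2+\epsilon^2),
\end{align}
where $c_0>0$ depends only on $\rho$ and $\delta$. Hence $\Sigma\ge\Sigma_\infty$. This has the form of the bound of Ref.~\cite{TGGL} for a single step. Note that $\Sigma_\infty<2u_0^2/(1-u_0^2)=v^2\Delta t/D$.

Equations~\eqref{constraints} give $2\delta\sum t_e\epsilon_e=-\sum t_e\epsilon_e^2$. Together with Eq.~\eqref{coercive} and $j_e=t_e(u_0+\xi_e)\le t_e$, this yields
\begin{align}
\label{moments}
\sum_e j_e\epsilon_e^2&=O(E),\qquad \sum_e j_e\epsilon_e=O(E),\notag\\
J\equiv\sum_e j_e&=u_0-\frac1\delta\sum_e j_e\epsilon_e ,
\end{align}
with constants that depend only on $\rho$ and $\delta$.

\section{Spread of the step lengths on $N$ sites}
\label{geom}

The excess vanishes only if all steps have length $\delta$. If $\delta=p/q$ with $q\le N$, this is achieved by $q$ equally spaced sites and steps $\pm\delta$ with probabilities $(1\pm u_0)/2$. Otherwise it is impossible. Indeed, a directed cycle of $n$ links that winds $w$ times around the ring has the \emph{mismatch}
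\begin{align}
Y=\sum_{e\in\text{cycle}}\epsilon_e=w-n\delta ,
\end{align}
and $Y\neq0$ for $1\le n\le N$.

In this case let $p/q<\delta<p'/q'$ be the Farey neighbors of order $N$, the closest reduced fractions with denominators at most $N$. They satisfy $p'q-pq'=1$ and $q+q'\ge N+1$ \cite{HW}. We put
\begin{align}
y=q\delta-p,\qquad y'=p'-q'\delta ,
\end{align}
so that $q'y+qy'=1$, and define
\begin{align}
\label{G}
G_N=\frac{yy'(y+y')}{N+1-q'^2y-q^2y'} .
\end{align}

Appendix~\ref{two} shows that $G_N$ is the least possible variance of the steps. For any $N$ sites and any circulation $j_e\ge0$ between them,
\begin{align}
\label{spread}
\sum_e j_e\epsilon_e=0\quad\Rightarrow\quad\sum_e j_e\epsilon_e^2\ge G_N\sum_e j_e .
\end{align}
Equality is reached on a $\Theta$-shaped network with $N$ sites. It consists of a cycle of $q$ links with winding $p$ and a cycle of $q'$ links with winding $p'$. The shared branch and the two private branches have
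\begin{align}
\label{branches}
a_0&=q+q'-N-1,\notag\\
a_1&=N+1-q',\qquad a_2=N+1-q
\end{align}
links, respectively. For $a_0=0$ the cycles meet in one site.

In particular, $G_N$ does not increase with $N$. Comparison with $N$ equally spaced sites, and the two available steps closest to $\delta$, gives $G_N\le1/(4N^2)$.

\section{$N$-site process under constant velocity and diffusion coefficient}
\label{main}

We now state the main result. Fix $\rho$ and $\delta>\rho$, let $\|\cdot\|$ denote the distance to the nearest integer, and set
\begin{align}
C=\frac1{\delta^2}\left[3u_0\artanh u_0+\frac{u_0^2(5-3u_0^2)}{(1-u_0^2)^2}\right].
\end{align}

(A) If $\delta$ is a fraction with denominator at most $N$, then $\Sigma_N=\Sigma_\infty$. Otherwise
\begin{align}
\label{lower}
\Sigma_N-\Sigma_\infty\ge c_1G_N ,
\end{align}
where $c_1>0$ depends only on $\rho$ and $\delta$.

(B) For every irrational $\delta$, as $N\to\infty$,
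\begin{align}
\label{upper}
\Sigma_N-\Sigma_\infty\le[C+o(1)]\,G_N .
\end{align}

(C) Let $\delta$ be irrational, fix $c>0$, and let $N\to\infty$ through values for which
\begin{align}
\label{H}
\min_{1\le n\le2N}\|n\delta\|\ge\frac cN,\qquad G_N\le\frac1{cN^4}.
\end{align}
Then
\begin{align}
\label{sharp}
\Sigma_N=\Sigma_\infty+[C+o(1)]\,\frac{yy'(y+y')}{N+1-q'^2y-q^2y'} .
\end{align}

Condition~\eqref{H} holds for all large $N$, with a suitable $c$, if $\delta$ is badly approximable, that is, if $\inf_n n\|n\delta\|>0$. This includes all quadratic irrationals. For a randomly drawn $\delta$, Eq.~\eqref{sharp} holds in probability. Both facts are shown in Appendix~\ref{arith}.

Consider first (A). The rational case was settled in Sec.~\ref{geom}. In the other case we add to the currents an auxiliary loop at one site. We choose its integer displacement so that $1\le|\epsilon|\le2$, with $\epsilon$ opposite in sign to $\sum j_e\epsilon_e$. A current of at most $|\sum j_e\epsilon_e|$ on this loop makes the mean of $\epsilon$ vanish. Equation~\eqref{spread} then gives
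\begin{align}
G_NJ\le\sum_e j_e\epsilon_e^2+2\Big|\sum_e j_e\epsilon_e\Big| .
\end{align}
With Eqs.~\eqref{moments} and $G_N\le1/4$ we obtain $u_0G_N=O(E)$, which is Eq.~\eqref{lower}.

Consider next (B). We use the $\Theta$ network with steps $d_0,d_1,d_2$ on its three branches. The two cycles carry currents $J_1$ and $J_2$ in the ratio $(1-\omega):\omega$. We require
\begin{align}
\label{steps}
&a_0d_0+a_1d_1=p,\qquad a_0d_0+a_2d_2=p',\notag\\
&d_0^2=(1-\omega)d_1^2+\omega d_2^2 ,
\end{align}
and choose
\begin{align}
\label{fluxes}
\alpha_e=j_e\frac{d_e+\rho}{2\rho},\qquad \beta_e=j_e\frac{d_e-\rho}{2\rho},
\end{align}
normalized to $\sum t_e=1$. Equation~\eqref{drift} now says that $j_ed_e^2$ obeys Kirchhoff's law. This is trivial inside the branches, and at the junctions it is the last of Eqs.~\eqref{steps}. The chain therefore has exactly the velocity $v$, and $\omega$ is adjusted to give exactly $D$.

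On each link $u_e=\rho/d_e$, and Taylor expansion gives
\begin{align}
\label{taylor}
W(\rho/d,d)=C\epsilon^2+O(|\epsilon|^3),
\end{align}
since $C=[u_0^2F''(u_0)+3u_0F'(u_0)]/(2\delta^2)$. Appendix~\ref{upperapp} shows that $\omega$ exists, that $\epsilon_e\to0$ uniformly, and that $\sum t_e\epsilon_e^2\le[1+o(1)]G_N$. This proves Eq.~\eqref{upper}.

Statement (C) is the hardest part. A chain might try to do better with $u_e\ne\rho/d_e$, so that its short steps lag and its long steps make up for the delay. The global constraints~\eqref{constraints} allow this, and they alone would give a smaller constant than $C$. Appendix~\ref{lowerapp} shows that the local condition~\eqref{drift} rules it out, because $N$ sites are too few to switch often between the two kinds of step.

We turn to the consequences, which are derived in Appendix~\ref{arith}. For almost every $\delta$, and for every irrational algebraic $\delta$,
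\begin{align}
\label{rate}
\Sigma_N-\Sigma_\infty=N^{-4+o(1)} ,
\end{align}
to be compared with the $N^{-2}$ of Eq.~\eqref{KNct}. For every irrational $\delta$ the excess is $O(N^{-2})$, but it is never $o(N^{-4})$.

The rescaled excess need not converge. Suppose that the continued fraction of $\delta$ ends in ones, as for the golden mean $\varphi=(1+\sqrt5)/2$. For large $N$, the Farey denominators are $Q=\min(q,q')$ and $[\varphi+o(1)]Q$, and the corresponding values of $y$ and $y'$ are asymptotically $1/(\sqrt5Q)$ and $1/(\sqrt5\varphi Q)$. With $r=N/Q$, Eq.~\eqref{sharp} becomes
\begin{align}
N^4(\Sigma_N-\Sigma_\infty)=\frac{C\,r^4}{5(\sqrt5\,r-2\varphi)}+o(1).
\end{align}
As $N$ grows, $r$ sweeps repeatedly from $\varphi$ to $\varphi^2$. The right side oscillates between $2048\varphi^3C/3375\approx2.57\,C$ and $\varphi^6C/5\approx3.59\,C$, with period $\ln\varphi$ in $\ln N$.

Finally, let the walker work against a constant force $f$ at temperature $T$. Its efficiency is $\eta=fv/(fv+T\dot\sigma)$ \cite{KN,PBSeff}. Under condition~\eqref{H}, the supremum $\eta_N$ over all $N$-site chains at fixed $v$, $D$ and $\Delta t$ is given by
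\begin{align}
\frac1{\eta_N}=1+\frac{k_BT}{fv\Delta t}\Big\{\Sigma_\infty+[C+o(1)]G_N\Big\}.
\end{align}

\section{Cyclic process with constant velocity and constant entropy production per cycle}
\label{fixedS}

A central observation of Ref.~\cite{KN} is that the continuous limit depends on which observables are held fixed. We therefore also fix $v$, $\Delta t$ and the entropy $k_B\Sigma/\rho$ produced per cycle, and ask for the least diffusion coefficient $D_N$.

We now define $\delta$ by $F(\rho/\delta)=\Sigma$, and $D_\infty$ by $2D_\infty\Delta t=L^2(\delta^2-\rho^2)$. Equation~\eqref{E} becomes
\begin{align}
E=\frac{2\lambda\Delta t}{L^2}(D-D_\infty).
\end{align}
Since $\sum t_ed_e^2-\delta^2=E/\lambda$, Eqs.~\eqref{moments} still hold. The lower bounds use the last of Eqs.~\eqref{constraints} only through Eqs.~\eqref{moments}, so they apply unchanged. In the construction we adjust $\omega$ to match $\Sigma$ instead of $D$, a case that Appendix~\ref{upperapp} also covers. Thus (A)--(C) hold for the minimal $E$. Under condition~\eqref{H},
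\begin{align}
D_N=D_\infty+\frac{L^2}{2\Delta t}\left[3+\frac{u_0F''(u_0)}{F'(u_0)}+o(1)\right]G_N .
\end{align}
The two limiting procedures are governed by the same function $G_N$ and differ only in the prefactor.

\section{Conclusion}
\label{conc}

We have minimized the entropy production of a walker with a finite time step over all networks with $N$ sites. The restriction $N\le1/\delta$ in Eq.~\eqref{KNdt} belongs to the nearest-neighbor walk only. With longer jumps, additional sites continue to reduce the dissipation, and the advantage of a finite time step survives the continuous limit. The remaining cost is given by Eq.~\eqref{sharp} and is typically of order $N^{-4}$. To leading order, two cycles that share a segment are optimal.

Our error terms are for fixed $\rho$ and $\delta$ and are not uniform as $\Delta t\to0$. For irrational $\delta$ outside condition~\eqref{H}, we have determined the excess only up to a constant factor. The exact minimum at a given finite $N$ remains open, except when $\delta$ is a fraction with denominator at most $N$.

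\appendix

\section{Two-cycle networks}
\label{two}

We prove Eq.~\eqref{spread} in three steps, each of which is used again in Appendix~\ref{lowerapp}.

\textit{Reduction to two cycles.} Consider a finite directed graph in which each link has a length $\ge0$, a mismatch and a cost. Suppose that every cycle has positive length. The nonnegative circulations with prescribed total length and total mismatch, both weighted by the currents, form a polytope. The total cost is minimal at one of its vertices.

The support of a vertex carries at most two independent circulations. Otherwise a nonzero signed circulation on the support would preserve both totals, and it could be added with either sign. The support is a union of directed cycles. The vertex is therefore a sum of two simple directed cycles, with currents $J_1,J_2\ge0$, that share at most one path. (Cycle decompositions were applied to current fluctuations in Ref.~\cite{PBS}.)

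\textit{Cost of two cycles.} Let the shared branch have length $a_0$ and mismatch $z_0$, and let the private branches have $a_1,z_1$ and $a_2,z_2$. The cycles have $n_i=a_0+a_i$ and $Y_i=z_0+z_i$, and the total length is $\Lambda=a_0+a_1+a_2$. If the cost of a link is its squared mismatch divided by its length, the Cauchy--Schwarz inequality shows that the total cost is at least
\begin{align}
V=(J_1+J_2)\frac{z_0^2}{a_0}+J_1\frac{z_1^2}{a_1}+J_2\frac{z_2^2}{a_2},
\end{align}
where $0/0=0$. We minimize this quadratic over $z_0$ at fixed $Y_i$. With $\bar Y=J_1Y_1+J_2Y_2$, the result is
\begin{align}
\label{theta}
&V\sum_iJ_in_i(\Lambda-n_i)\ge\Big(\sum_iJ_iY_i^2\Big)\Big(\sum_iJ_in_i\Big)\notag\\
&\qquad-\bar Y\big[a_0\bar Y+(a_1-a_2)(J_1Y_1-J_2Y_2)\big].
\end{align}
Branches of zero length are covered by continuity.

\textit{Lattice inequality.} The denominator of Eq.~\eqref{G} is
\begin{align}
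Z=q'y(N+1-q')+qy'(N+1-q)>0 .
\end{align}
By the definition of $G_N$, there is a number $\ell$ with
\begin{align}
y^2-\ell y&=G_N\,q(N+1-q),\notag\\
y'^2+\ell y'&=G_N\,q'(N+1-q').
\end{align}
The right sides are positive, so $|\ell|\le y+y'$.

Since $p'q-pq'=1$, every pair $(n,Y)=(n,w-n\delta)$ with integers $n,w$ equals $i(q,-y)+k(q',y')$ for some integers $i,k$. Then
\begin{align}
\label{selling}
&Z\big[Y^2+\ell Y-G_Nn(N+1-n)\big]\notag\\
&\quad=y(y+y')(N+1-q')\,i(i-1)\notag\\
&\qquad+y'(y+y')(N+1-q)\,k(k-1)\notag\\
&\qquad+yy'(q+q'-N-1)(i+k)(i+k-1).
\end{align}
To check this, note that both sides vanish at $(i,k)=(0,0),(1,0),(0,1)$. Their quadratic parts agree because $q'y+qy'=1$. Equation~\eqref{selling} is Selling's decomposition of a quadratic form \cite{Conway}. Every term on its right is nonnegative, so each cycle obeys
\begin{align}
\label{lattice}
Y^2+\ell Y\ge G_N\,n(N+1-n).
\end{align}

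Now give every link length 1 and cost $\epsilon_e^2$, and reduce to two cycles. Their union has at most one more link than sites, so $\Lambda\le N+1$. Since $\bar Y=0$, Eq.~\eqref{lattice} gives
\begin{align}
\sum_iJ_iY_i^2\ge G_N\sum_iJ_in_i(\Lambda-n_i).
\end{align}
The left side is positive because $Y_i\ne0$. Equation~\eqref{theta} then yields $V\ge G_N\sum_iJ_in_i$, which is Eq.~\eqref{spread}.

For the network~\eqref{branches}, take $J_1:J_2=y':y$, equal steps within each branch, and the minimizing $z_0$. Every inequality above is then an equality. We denote the resulting deviations of the steps by $\epsilon_e^*$.

\section{The optimal chain}
\label{upperapp}

Let $d_0$ run through $[p/q,p'/q']$, and determine $d_1$ and $d_2$ from the first two of Eqs.~\eqref{steps}. Then $-y\le a_0\epsilon_0\le y'$, and all three steps lie within $y+y'$ of $\delta$. For irrational $\delta$ we have $y+y'\to0$. The steps thus exceed $\rho$ for large $N$, and Eqs.~\eqref{fluxes} are positive.

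The function $d_0^2-(1-\omega)d_1^2-\omega d_2^2$ is strictly increasing in $d_0$. It is $\le0$ at $p/q$ and $\ge0$ at $p'/q'$. Hence Eqs.~\eqref{steps} have a unique solution in this interval, and it is continuous in $\omega$. At $\omega=0$ all steps in use equal $p/q$, and at $\omega=1$ they equal $p'/q'$. Some $\omega\in(0,1)$ therefore gives $\sum t_ed_e^2=\delta^2$. For Sec.~\ref{fixedS} we choose instead an $\omega$ that gives $\sum t_eF(\rho/d_e)=F(\rho/\delta)$. Expanding either condition about $\delta$ and using $t_e=j_ed_e/\rho$, we find
\begin{align}
\label{meanB}
J_2y'-J_1y=\sum_e j_e\epsilon_e=O\Big(\sum_e j_e\epsilon_e^2\Big).
\end{align}

Put $\chi_e=(d_e^2-\delta^2)/(2\delta)=[1+o(1)]\epsilon_e$. By Eqs.~\eqref{steps}, $(J_1+J_2)\chi_0=J_1\chi_1+J_2\chi_2$. Both $\epsilon$ and $\epsilon^*$ have the cycle mismatches $-y$ and $y'$, so
\begin{align}
\label{harmonic}
\sum_e j_e\chi_e\epsilon_e=\sum_e j_e\chi_e\epsilon_e^*=J_2\chi_2y'-J_1\chi_1y .
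\end{align}
It follows that $\sum j_e\epsilon_e^2=o(J_1y+J_2y')$. Equation~\eqref{meanB} then gives $J_1/J_2=[1+o(1)]y'/y$, which is asymptotically the ratio found in Appendix~\ref{two}. Applying the Cauchy--Schwarz inequality to the middle sum in Eq.~\eqref{harmonic}, we get
\begin{align}
\sum_e j_e\epsilon_e^2\le[1+o(1)]\sum_e j_e\epsilon_e^{*2}=[1+o(1)]G_NJ .
\end{align}
Since $t_e=[1+o(1)]j_e/J$, this is the required estimate.

\section{Sharp lower bound}
\label{lowerapp}

Let $N\to\infty$ under condition~\eqref{H}. Then $y,y'\ge c/N$ and $Z\le N+1$. Hence $G_N$ is of order $N^{-4}$, and $y+y'$ and $\ell$ are $O(1/N)$. By Eq.~\eqref{upper}, we need only consider chains with $E=O(N^{-4})$. We show that they obey
\begin{align}
\label{goal}
E\ge CG_N-o(N^{-4}).
\end{align}

The circulation defines an auxiliary stationary Markov chain $x_0,x_1,\dots$ that follows links only in their forward direction and uses link $e$ with frequency $j_e/J$. Probabilities and averages $\langle\cdot\rangle$ below refer to this chain, and $\epsilon_i$ now belongs to its step from $x_i$ to $x_{i+1}$. By Eqs.~\eqref{moments}, $\langle\epsilon^2\rangle$ and $\langle\epsilon\rangle$ are $O(N^{-4})$.

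We let an integer $K$ tend to infinity so slowly that $K^{2K}\le\sqrt N$ and that one further condition, stated in step 3, holds. We put $M=K^{1/4}$.

\subsection{Use of the local drift condition}

Let $b$ be a function on the sites such that $|b|\le M/N^2$ and $b(x_1)\ne b(x_0)$ has probability $O(1/K)$. We claim that
\begin{align}
\label{dual}
E\ge C\,\big\langle2b(x_0)\epsilon_0-b(x_0)^2\big\rangle-o(N^{-4}).
\end{align}

Call a link far if $|\xi_e|+|\epsilon_e|>1/N$. By Eq.~\eqref{coercive}, the far links have $\sum t_e=O(N^{-2})$ and $\sum t_e(|\xi_e|+|\epsilon_e|)=O(N^{-3})$. On the other links $t_e=O(j_e)$.

Multiply Eq.~\eqref{drift} by $b(x)$ and sum over $x$. With $b_e=b(x_e)$ and $\nabla b_e=b(x'_e)-b(x_e)$, this gives
\begin{align}
\label{tested}
\sum_e t_eb_e(u_ed_e-\rho)=\sum_e t_e\nabla b_e\frac{(1-u_e)(d_e+\rho)}2 .
\end{align}
Kirchhoff's law gives $\sum t_eu_e\nabla b_e=0$. We may thus subtract from the last factor the multiple of $u_e$ that makes it vanish at $(u_0,\delta)$. The factor is then $O(|\xi_e|+|\epsilon_e|)$. The links with $\nabla b_e\ne0$ have $\sum t_e=O(1/K)$. By the Cauchy--Schwarz inequality, Eq.~\eqref{tested} is $O(MK^{-1/2}N^{-4})=o(N^{-4})$.

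Let $W_2(\xi,\epsilon)$ be the positive definite quadratic part of $W$ at $(u_0,\delta)$. By Eq.~\eqref{taylor}, it equals $C\epsilon^2$ on the line $\delta\xi+u_0\epsilon=0$. Its tangent plane at the point of this line with $\epsilon=b$ gives
\begin{align}
\label{tangent}
W_2\ge C(2b\epsilon-b^2)+\kappa\,b\,(\delta\xi+u_0\epsilon),
\end{align}
where $\kappa$ depends only on $\rho$ and $\delta$.

On links that are not far, $W\ge W_2-O(N^{-1})(\xi^2+\epsilon^2)$. On far links $W\ge0$, and the right side of Eq.~\eqref{tangent} sums to $O(MN^{-5})$. Moreover, $\delta\xi+u_0\epsilon=ud-\rho-\xi\epsilon$, so the terms with $\kappa$ sum to $o(N^{-4})$ by Eq.~\eqref{tested}. Thus
\begin{align}
E\ge C\sum_e t_e(2b_e\epsilon_e-b_e^2)-o(N^{-4}).
\end{align}
Replacing $t_e$ by $j_e/J=t_e[1+O(|\xi_e|+N^{-4})]$ changes the sum by $O(M^2N^{-6})$. This proves Eq.~\eqref{dual}.

\subsection{Choice of a scale}

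First, any arc of length at most $c/(2N)$ has probability $O(1/N)$. Indeed, by condition~\eqref{H}, two visits to the arc at most $N$ steps apart require $|\sum\epsilon_i|\ge c/(2N)$ between them. The number of visits in $N$ steps is therefore at most $1+(2N/c)\sum_{i<N}|\epsilon_i|$, and this has mean $O(1)$.

Let $h_k=K^{2k}/N^2$. Choose nested sets of site positions $S_K\subset\dots\subset S_0$, where $S_k$ is maximal among sets with mutual distances at least $h_k$. For some $k<K$, the set $S_k\setminus S_{k+1}$ has at most $N/K$ points. For this $k$ we define
\begin{align}
m=K^{2k+1},\quad h=h_k=\frac m{KN^2},\quad H=h_{k+1}=\frac{Km}{N^2}.
\end{align}

Call a site \emph{resolved} if no site lies at a distance in $[2h,H/2]$ from it. If two sites are at such a distance, their nearest points in $S_k$ are distinct and less than $H$ apart. One of these points is then outside $S_{k+1}$. Every unresolved site therefore lies within $H$ of $S_k\setminus S_{k+1}$. By the bound on arcs, the unresolved sites have probability $O(1/K)$.

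The resolved sites fall into \emph{clusters} of diameter less than $2h$. Different clusters are more than $H/2$ apart.

\subsection{Windows and tubes}

Call a stretch $x_0,\dots,x_m$ \emph{good} if $x_0$ and $x_m$ are resolved and $\sum_{i<m}|\epsilon_i|\le H/10$. By Markov's inequality, it is good with probability $1-O(1/K)$.

Rokhlin's lemma \cite{Halmos} states that for an irrational rotation, any $m$ and any $\gamma>0$, there is a measurable set whose first $m$ translates are disjoint and cover all of the circle but a measure less than $\gamma$. Passing to a compact subset, we obtain a set $B$ of measure at least $(1-1/K)/m$ whose translates $B+i\delta$, $0\le i<m$, are at positive distances from each other. These distances depend only on $\delta$, $m$ and $K$. We let $K$ grow so slowly that they exceed $N^{-3/2}\ge H$ for each of the $K$ possible values of $m$.

Averaging over the rotations of $B$, we find one for which
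\begin{align}
m\,\mathrm{Prob}\big(\theta_{x_0}\in B,\ \text{stretch good}\big)\ge1-O(1/K).
\end{align}
We call a good stretch that starts in this set $B$ a \emph{window}. During a window, $\theta_{x_i}$ stays within $H/10$ of $B+i\delta$. Windows therefore have no steps in common, and they cover all but a fraction $O(1/K)$ of the steps.

For each cluster $\mathcal C$ from which windows start, choose one such window. Denote its starting position by $\theta_{\mathcal C}$ and its mismatch $\sum\epsilon_i$ by $ms_{\mathcal C}$. The \emph{tube} of $\mathcal C$ consists of the sites within $H/5$ of one of the points $\theta_{\mathcal C}+i\delta$, $0\le i<m$.

All these arcs are disjoint. For equal $i$ this follows from the separation of the clusters, and for different $i$ from the choice of $B$. In every window from $\mathcal C$, the sites $x_0,\dots,x_{m-1}$ visit the $m$ arcs of its tube in turn. Each tube thus has at least $m$ sites, and there are at most $N/m$ tubes.

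The windows from $\mathcal C$ end at resolved sites less than $H/2$ apart, and hence in one cluster. Their mismatches therefore differ from $ms_{\mathcal C}$ by at most $4h$.

Let $b_{\mathcal C}$ be the point of $[-M/N^2,M/N^2]$ closest to $s_{\mathcal C}$. We set $b=b_{\mathcal C}$ on the tube of $\mathcal C$, and $b=0$ outside the tubes. This function changes only at the last step of a window or outside the windows. Since $m\ge K$, Eq.~\eqref{dual} applies.

The steps outside the windows contribute $O(MK^{-1/2}N^{-4})$ to the average in Eq.~\eqref{dual}, by the Cauchy--Schwarz inequality. The errors $4h$ contribute $O(MK^{-1}N^{-4})$. Let $\pi_{\mathcal C}$ be the fraction of steps that lie in windows from $\mathcal C$. Since $2bs-b^2=b^2+2(M/N^2)|s-b|$, we obtain
\begin{align}
\label{tubes}
\sum_{\mathcal C}\pi_{\mathcal C}\Big[b_{\mathcal C}^2+\frac{2M}{N^2}|s_{\mathcal C}-b_{\mathcal C}|\Big]\le\frac EC+o(N^{-4}).
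\end{align}

\subsection{Reduction to two cycles}

We give each tube two auxiliary vertices, at $\theta_{\mathcal C}$ and at $\theta_{\mathcal C}+m(\delta+s_{\mathcal C})$. They are joined by a \emph{main link} of length $m$ and mismatch $ms_{\mathcal C}$. Each window is rerouted through its main link by means of an entrance link and an exit link. These have length zero and mismatches of modulus at most $2h$. The steps outside the windows keep their original links, of length 1.

The rerouted trajectory defines a circulation. Along every link, the position advances by $\delta$ times the length plus the mismatch, modulo 1. Each cycle thus still has a mismatch $w-n\delta$ with integer $w$. A simple cycle contains at most $N$ original links and at most $N/m$ main links, so $1\le n\le2N$.

We call the lengths of the main links, and the parts $mb_{\mathcal C}$ of their mismatches, \emph{regular}. All other lengths and mismatches are \emph{irregular}. From now on we divide lengths by $N$ and multiply mismatches and currents by $N$. Weighted by the currents, the total length is then 1 and the total mismatch is $N^2\langle\epsilon\rangle=o(1)$.

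The total irregular length is $O(1/K)$. The total modulus of the irregular mismatch has three parts. The original links give $O(K^{-1/2})$, the entrance and exit links give $O(1/K)$, and the main links give $O(1/M)$ by Eq.~\eqref{tubes}. We assign to each link the cost
\begin{align}
&\frac{(\text{regular mismatch})^2}{\text{regular length}}\notag\\
&+\sqrt M\,\big(\text{irregular length}+|\text{irregular mismatch}|\big).
\end{align}
By Eq.~\eqref{tubes}, the total cost is at most $N^4E/C+o(1)$.

We now apply the reduction of Appendix~\ref{two}. It gives two cycles with currents $J_1\ge J_2\ge0$, no larger cost, and
\begin{align}
\sum_iJ_in_i=1,\qquad\sum_iJ_iY_i=o(1).
\end{align}
Here $n_i\le2$, and $|Y_i|\ge c$ by condition~\eqref{H}.

The cost is bounded and $M\to\infty$. The irregular parts of $J_in_i$ and $J_iY_i$ are therefore $o(1)$. The Cauchy--Schwarz inequality for the regular parts gives
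\begin{align}
\label{JY}
cJ_i\le J_i|Y_i|\le O\big(\sqrt{J_in_i}\big)+o(1).
\end{align}
Thus the $J_i$ are bounded. Also $J_1\ge1/4$, so $J_2|Y_2|\ge c/4-o(1)$. By Eq.~\eqref{JY}, $J_2$ is then bounded away from zero. Consequently the $Y_i$ are bounded, and the $n_i$ and $Y_i$ differ from their regular parts by $o(1)$.

Apply Eq.~\eqref{theta} to the regular parts. Their total length is $\Lambda\le1$, because there are at most $N/m$ tubes. With $P=\sum_iJ_in_i(1-n_i)$, we find
\begin{align}
VP\ge\sum_iJ_iY_i^2-o(1)\ge N^4G_NP-o(1).
\end{align}
The second inequality is Eq.~\eqref{lattice} in the new units, where we used $N\ell=O(1)$.

The middle sum is at least $c^2/4$ and $V$ is bounded, so $P$ stays away from zero. Hence
\begin{align}
N^4G_N-o(1)\le V\le N^4E/C+o(1).
\end{align}
This is Eq.~\eqref{goal}. Together with Eq.~\eqref{upper}, it proves Eq.~\eqref{sharp}.

\section{Arithmetic estimates}
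\label{arith}

For $N\ge2$, the Farey neighbor with the larger denominator is the mediant of an earlier pair of neighbors. We label that pair by the index $0$. It has $(N+1)/2\le q_0+q_0'\le N$. At order $q_0+q_0'-1$, Eq.~\eqref{G} reduces to $y_0y_0'/(q_0q_0')$. Using monotonicity and $q_0'y_0+q_0y_0'=1$, we get
\begin{align}
\label{Gbounds}
\frac{yy'(y+y')}{N+1}\le G_N\le\frac1{(2q_0q_0')^2}.
\end{align}

Suppose that $\|n\delta\|\ge c'n^{-1-\gamma}$ for all $n\ge1$. Since $y_0\le1/q_0'$ and $y_0'\le1/q_0$, both $q_0$ and $q_0'$ are at least a constant times $N^{1/(1+\gamma)}$. For $\gamma=0$ this gives condition~\eqref{H} for all large $N$. For almost every $\delta$ \cite{HW}, and for irrational algebraic $\delta$ \cite{Roth}, every $\gamma>0$ is admissible. Equation~\eqref{Gbounds} then gives $G_N=N^{-4+o(1)}$, and Eq.~\eqref{rate} follows from (A) and (B).

In passing from one Farey pair to the next, the larger of $y$ and $y'$ is replaced by their difference. For irrational $\delta$, their ratio therefore lies in $[1/2,2]$ for infinitely many pairs. For such a pair and $N+1=q+q'$, the larger one is at least $1/(N+1)$. Then $G_N=yy'/(qq')\ge2/(N+1)^4$. By (A), the excess is not $o(N^{-4})$.

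Finally, draw $\delta$ uniformly from a bounded interval, with $\rho$ fixed below that interval. The first part of condition~\eqref{H} fails with probability $O(c)$. If the second part fails, Eq.~\eqref{Gbounds} shows that $\delta$ lies within $4/(nN)$ of a fraction with denominator $n<2\sqrt c\,N$. This has probability $O(\sqrt c)$, uniformly in $N$. For fixed $c$, statement (C) and dominated convergence apply to the remaining event. Letting $c\to0$ shows that $(\Sigma_N-\Sigma_\infty)/(CG_N)\to1$ in probability.

\begin{thebibliography}{99}
\bibitem{BS} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{GHPE} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{KN} H. Kirchberg and A. Nitzan, arXiv:2308.07985 (2023).
\bibitem{AS} D. Aldous and L. Shepp, Stochastic Models \textbf{3}, 467 (1987).
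\bibitem{Koza} Z. Koza, Acta Phys. Pol. B \textbf{33}, 1025 (2002).
\bibitem{MCH} R. Marsland III, W. Cui, and J. M. Horowitz, arXiv:1901.00548 (2019).
\bibitem{PBS} P. Pietzonka, A. C. Barato, and U. Seifert, J. Phys. A \textbf{49}, 34LT01 (2016); arXiv:1605.07542.
\bibitem{Telek} M. Telek, \textit{The minimal coefficient of variation of discrete phase type distributions}, in Proceedings of the Third International Conference on Matrix-Analytic Methods in Stochastic Models (2000).
\bibitem{PV} K. Proesmans and C. Van den Broeck, EPL \textbf{119}, 20001 (2017); arXiv:1708.07032.
\bibitem{CP} D. Chiuchi\`u and S. Pigolotti, Phys. Rev. E \textbf{97}, 032109 (2018).
\bibitem{LGU} K. Liu, Z. Gong, and M. Ueda, Phys. Rev. Lett. \textbf{125}, 140602 (2020); arXiv:1912.11797.
\bibitem{TGGL} A. M. Timpanaro, G. Guarnieri, J. Goold, and G. T. Landi, Phys. Rev. Lett. \textbf{123}, 090604 (2019).
\bibitem{Gaspard} P. Gaspard, J. Stat. Phys. \textbf{117}, 599 (2004).
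\bibitem{HW} G. H. Hardy and E. M. Wright, \textit{An Introduction to the Theory of Numbers} (Oxford University Press), Chaps. III and XI.
\bibitem{PBSeff} P. Pietzonka, A. C. Barato, and U. Seifert, J. Stat. Mech. (2016) 124004.
\bibitem{Conway} J. H. Conway, \textit{The Sensual (Quadratic) Form} (Mathematical Association of America, 1997).
\bibitem{Halmos} P. R. Halmos, \textit{Lectures on Ergodic Theory} (Mathematical Society of Japan, 1956).
\bibitem{Roth} K. F. Roth, Mathematika \textbf{2}, 1 (1955).
\end{thebibliography}

\end{document}
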